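# Coloring square-free Berge graphs in time O(n^3.5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Lo, Maffray, Trotignon and Vušković gave a graph-theoretical algorithm that optimally colors a square-free Berge graph in time $O(n^9)$. We give one that runs in time $O(n+m\min\{m,n^{3/2}\})$, which is $O(n^{3.5})$. It uses breadth-first search and Kempe changes, and needs no decomposition theorem. It rests on a new structural fact: every square-free Berge graph has a vertex that can be assembled from simplicial vertices by contracting even pairs. This also gives a short, self-contained proof that these graphs are perfect.

## 1. Introduction

A *hole* is an induced cycle of length at least four, and a *square* is a hole of length four. A graph is *Berge* if neither it nor its complement has an odd hole. A square-free graph is Berge exactly when it has no odd hole. We write $n$ and $m$ for the numbers of vertices and edges.

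### Previous results

Conforti, Cornuéjols and Vušković [8] proved by a decomposition theorem that square-free Berge graphs are perfect. The strong perfect graph theorem [7] extends this to all Berge graphs.

Perfect graphs can be colored in polynomial time by the ellipsoid method [10]. Ahmadi, Kothari and Tang [2] recently gave another polynomial algorithm for all perfect graphs, which implements a multiplicative-weights method for the theta function by counting weighted walks. Its aim is polynomiality: each of its many tests for a $k$-clique iterates over counts of walks whose length is at least of order $k^2n^2$. Chudnovsky, Lagoutte, Seymour and Spirkl [5] gave a structural algorithm for all Berge graphs with running time $O(n^{(\omega+1)^2})$.

For square-free Berge graphs, the best published graph-theoretical algorithm that I know of is the $O(n^9)$ algorithm of Chudnovsky, Lo, Maffray, Trotignon and Vušković [6]. That bound includes a test for being Berge, which can now be done in time $O(n^7)$ [4]. However, the algorithm decomposes the graph into $O(n^3)$ prism-free pieces and colors each by the $O(n^2m)$ algorithm of [11]. So its analysis gives only $O(n^7)$ even if recognition and decomposition cost nothing.

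### New results

**Theorem 1.** There is a deterministic, purely graph-theoretical algorithm which, given a square-free Berge graph $G$, returns a coloring with $\omega(G)$ colors and a clique of size $\omega(G)$ in time
$$O\big(n+m\cdot\min\{m,\,n^{3/2}\}\big)=O(n^{3.5}).$$

This also improves on the $O(n^2m)$ bound for the prism-free base case of [6].

Throughout, *path* means induced path, and its length is its number of edges. Two nonadjacent vertices form an *even pair* if every path between them has even length. *Contracting* the pair replaces it by one vertex whose neighborhood is the union of the two neighborhoods.

A non-complete square-free Berge graph need not have an even pair; the line graph of the Heawood graph is an example (see [6]). We use even pairs in the opposite direction, by splitting a vertex.

**Theorem 2.** Every nonempty square-free Berge graph $G$ has a vertex $v$, computable in linear time, with the following property. There are cliques $K_1,\dots,K_t\subseteq N(v)$, with $1\le t\le\max\{1,\deg v\}$, such that $G$ is obtained from $G-v$ in two steps:

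1. add $t$ new vertices with neighborhoods $K_1,\dots,K_t$;
2. merge the new vertices into one by $t-1$ successive contractions of even pairs.

Three ideas are borrowed. The Kempe argument for even pairs is due to Fonlupt and Uhry [9]. Tucker [13] colored diamond-free perfect graphs by inserting well-chosen vertices with Kempe changes. Choosing a vertex as the last one of a search follows work on lexicographic breadth-first search [1, 3]. The proofs of Theorems 1 and 2 use no external results.

**Notation.** We write $x\sim y$ for adjacency. The words "nonadjacent" and "non-neighbor" refer to distinct vertices. Two sets *touch* if they intersect or an edge joins them, and are *anticomplete* otherwise. The interior of a path $P$ is $P^*$. For a vertex set $U$, let $U^\circ$ be the set of vertices of $U$ that have a non-neighbor in $U$. In Sections 2–5, $G$ is a nonempty graph with no square and no odd hole.

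## 2. Choosing the vertex

We run a breadth-first search that never discovers the last vertex. It keeps a set $Z$ of undiscovered vertices, initially $V(G)$, and a first-in first-out queue, initially empty. It repeats the following two steps.

1. If the queue is empty and $|Z|=1$, stop. If the queue is empty and $|Z|>1$, move any vertex from $Z$ to the queue. This vertex is a *root*, and it starts a new *phase*.
2. Remove the first vertex $u$ of the queue. If $u$ is adjacent to every vertex of $Z$, do nothing more (*skip* $u$). Otherwise *expand* $u$: move each neighbor $w\in Z$ of $u$ to the end of the queue, and set $\pi(w)=u$.

The search takes time $O(n+m)$, and $Z$ is never empty. Let $v$ be the vertex left in $Z$, and put
$$H=G-v,\qquad B=N(v),\qquad C=V(G)\setminus N[v].$$
The skipped vertices are exactly those of $B$, and the expanded vertices are exactly those of $C$. Let $<$ be the order in which the vertices of $H$ pass through the queue. For non-roots $u,w$ we have:

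- **(S1)** $\pi(u)<u$, and $\pi(u)$ is the first neighbor of $u$ in $C$.
- **(S2)** If $u\le w$, then $\pi(u)\le\pi(w)$.

A *link* is a path of length at least two with both ends in $B$ and interior in $C$. If two nonadjacent vertices of $B$ both have neighbors in a connected set $D\subseteq C$, they are joined by a link with interior in $D$. A link together with $v$ forms a hole. Hence:

- **(L1)** Every link has even length, at least four.
- **(L2)** If $x,y\in B$ are nonadjacent, then $N(x)\cap C$ and $N(y)\cap C$ do not touch.

**Lemma 3.** All vertices of $B^\circ$ belong to the same phase, and none is a root. If $x,y\in B$ are nonadjacent, then $\pi^2(x)=\pi(\pi(x))$ exists and
$$\pi^2(x)<\pi(y).$$

*Proof.* Let $x,y\in B$ be nonadjacent. When the earlier of them is skipped, the other has already left $Z$. So at some moment they are in the queue together. Thus they belong to the same phase, neither is a root, and $\pi(x)<y$ and $\pi(y)<x$.

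By (L2), $\pi(x)$ and $\pi(y)$ are distinct and nonadjacent. Suppose $\pi(x)$ is the root of the phase. Then (S2) applied to $\pi(y)<x$ gives $\pi^2(y)\le\pi(x)$. Hence $\pi^2(y)=\pi(x)$, and so $\pi(x)\sim\pi(y)$, a contradiction. Therefore $\pi^2(x)$ exists. Now (S2) applied to $\pi(x)<y$ gives $\pi^2(x)\le\pi(y)$, and equality would again give $\pi(x)\sim\pi(y)$.

Finally, suppose two nonadjacent pairs of $B$ belong to different phases. The earlier pair was skipped while the later pair was in $Z$, so the four vertices form a square, a contradiction. ∎

For $x\in B^\circ$, let $T_x=\{\pi(x),\pi^2(x),\dots\}\subseteq C$ be the set of its ancestors. By Lemma 3, all the sets $T_x$ and $T_x\setminus\{\pi(x)\}$ are connected and contain the same root. So any union of them is connected. Moreover:

- **(T1)** The only neighbor of $x$ in $T_x$ is $\pi(x)$.
- **(T2)** If $x,y\in B$ are nonadjacent, then $y$ has no neighbor in $T_x$.

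Here (T1) follows from (S1). For (T2), we have $y\not\sim\pi(x)$ by (L2). Every other vertex of $T_x$ precedes $\pi(y)$ by Lemma 3, so (S1) applies.

## 3. Paths between neighbors of $v$

**Lemma 4.** Let $Q$ be a path of $H$ whose ends are in $B$ and whose second and penultimate vertices are in $C$. Then $Q$ has even length.

*Proof.* The path $Q$ is a concatenation of links and maximal subpaths contained in $B$. Suppose $Q$ is odd. By (L1), one of those subpaths, $Y$, is odd. Let $y,y'$ be its ends.

By hypothesis, $Y$ contains no end of $Q$. So along $Q$ it is preceded by a link from some $x$ to $y$, and followed by a link from $y'$ to some $z$. Let $P$ be the first link minus $y$, and $P'$ the second link minus $y'$. Since $Q$ is induced, $P$ is anticomplete to $P'$, and $\{x,z\}$ is anticomplete to $Y$. By (T2), $T_x\cup T_z$ is anticomplete to $Y$.

Take a shortest path from $P$ to $P'$ within the connected set $P\cup P'\cup T_x\cup T_z$. Its interior $F=f_1\cdots f_t$ is nonempty and lies in $T_x\cup T_z$. Among the vertices of $F$, only $f_1$ has neighbors in $P$, and only $f_t$ has neighbors in $P'$.

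For $u\in\{x,y\}$ and $w\in\{y',z\}$, define $R_{uw}$ as follows. Follow the first link from $u$ to the nearest neighbor of $f_1$, follow the second link from $w$ to the nearest neighbor of $f_t$, and join these two pieces by $F$. The lengths satisfy
$$|R_{xz}|+|R_{yy'}|=|R_{xy'}|+|R_{yz}|.$$
Each of $R_{xz},R_{xy'},R_{yz}$ is an induced path with ends in $B$ and no edge inside $B$. So each is a concatenation of links, and is even. Hence $R_{yy'}$ is even, and $R_{yy'}\cup Y$ is an odd hole, a contradiction. ∎

The next two lemmas prepare the study of four-vertex paths in $B$.

**Lemma 5.** Let $x,y\in B$ be adjacent, and suppose some $z\in B$ is adjacent to neither. Then $y$ has no neighbor in $T_x\setminus\{\pi(x)\}$.

*Proof.* Suppose $c$ is such a neighbor. Lemma 3 and (S1) give
$$\pi^2(z)<\pi(y)\le c\le\pi^2(x)<\pi(z).$$
If $c\ne\pi^2(x)$, then $c\le\pi^3(x)\le\pi^2(z)$ by (S2), which is impossible. So $\pi^2(x)$ is the unique neighbor of $y$ in $T_x\setminus\{\pi(x)\}$.

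Every vertex of $T_z\setminus\{\pi(z)\}$ precedes $\pi^2(x)$, and $\pi(x)\not\sim\pi(z)$ by (L2). So by (S1), the only neighbor of $\pi(x)$ in $T_x\cup T_z$ is $\pi^2(x)$.

A link from $x$ to $z$ with interior in $T_x\cup T_z$ therefore begins $x,\pi(x),\pi^2(x)$. By (T2), $y$ has no neighbor in $T_z$, so $y$ has no neighbor on this link after $\pi^2(x)$. Replacing $x,\pi(x)$ by $y$ gives a link that is shorter by one, contrary to (L1). ∎

**Lemma 6.** Let $xyz$ be a path in $B$, and let $D\subseteq C$ be connected. Suppose some $c\in D$ is adjacent to both $x$ and $y$, and no other vertex of $D$ is adjacent to either. Then $z$ has no neighbor in $D$.

*Proof.* Otherwise there is a link $x,c,\dots,z$ with interior in $D$, and it is even. Replacing $x$ by $y$ and adding the edge $yz$ gives an odd hole. ∎

**Lemma 7.** Let $x_1x_2x_3x_4$ be a path in $B$. Then exactly one of $x_2\sim\pi(x_1)$ and $x_3\sim\pi(x_4)$ holds. If $x_3\sim\pi(x_4)$, then:

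- **(a)** $\pi(x_3)<\pi(x_2)$;
- **(b)** every vertex of $B$ is adjacent to $x_2$ or $x_3$;
- **(c)** no path of $H$ of length at least two begins $x_3,x_4$ and ends in $B$.

*Proof.* Write $p_i=\pi(x_i)$, $T_i=T_{x_i}$ and $W=T_1\cup T_4$. By (T1), (T2) and Lemma 5, the only edges between $\{x_1,\dots,x_4\}$ and $W$ are $x_1p_1$, $x_4p_4$, and possibly $x_2p_1$ and $x_3p_4$.

Let $L=x_1,p_1,\dots,p_4,x_4$ be a link with interior in $W$. If neither optional edge is present, then $L\cup\{x_2,x_3\}$ is an odd hole. If both are present, then $L^*\cup\{x_2,x_3\}$ is an odd hole. This proves the first statement. Assume from now on that $x_3\sim p_4$. Then $x_2$ has no neighbor in $W$.

We claim that $x_3$ has a neighbor in $T_2\setminus\{p_2\}$. Otherwise there are two cases.

- If $x_3$ has no neighbor in $T_2$, then the path $x_4x_3x_2$, the set $T_4\cup T_2$ and the vertex $p_4$ contradict Lemma 6.
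- If its only neighbor in $T_2$ is $p_2$, then the path $x_3x_2x_1$, the set $T_2\cup T_1$ and the vertex $p_2$ contradict Lemma 6.

The claim and Lemma 5 give (b). The claim also gives $p_3\le\pi^2(x_2)<p_2$, which proves (a). Lemma 3 gives $\pi^2(x_2)<p_4$, so $p_3<p_4$ as well. By (S1) and (T2),
$$T_3\text{ is anticomplete to }\{x_1,x_2,x_4\}.\tag{1}$$

Suppose a path violates (c), and let $z$ be its first vertex in $B$ after $x_4$. Then $z\not\sim x_3$, so $z\sim x_2$ by (b). Also $z\not\sim x_4$, since $G$ has no square. Thus $zx_2x_3x_4$ is a path to which everything above applies, and we may assume $z=x_1$. We now have a link
$$R=x_4,r_1,\dots,r_t,x_1$$
such that $x_3$ has no neighbor in $R^*$. The vertex $x_2$ has a neighbor in $R^*$, since otherwise $R\cup\{x_2,x_3\}$ is an odd hole. By (L2), $x_2\not\sim r_1$.

We show in three steps that $R^*$ does not touch $W$.

- If $R^*\setminus\{r_1\}$ touches $W$, then the union of these two sets, with the path $x_4x_3x_2$ and the vertex $p_4$, contradicts Lemma 6.
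- If $r_1$ touches $W\setminus\{p_4\}$, there is a link from $x_1$ to $x_4$ with interior in $(W\setminus\{p_4\})\cup\{r_1\}$. With $x_2$ and $x_3$ it forms an odd hole.
- We have $r_1\neq p_4$, since $r_1\not\sim x_3$. If $r_1\sim p_4$, then by the first step $x_3,p_4,r_1,\dots,r_t,x_1$ is a link. It is longer than $R$ by one, contrary to (L1).

Let $i$ be least with $x_2\sim r_i$. If $i<t$, then the link $x_2,r_i,\dots,r_1,x_4$, the link $L$ and the edge $x_1x_2$ form an odd hole. So $i=t$.

By (1), $r_t$ is now the only vertex of $R^*\cup T_3$ adjacent to $x_1$ or $x_2$, and it is adjacent to both. Since $x_3\sim p_3$, Lemma 6 for the path $x_1x_2x_3$ shows that $R^*\cup T_3$ is not connected. So $R^*$ does not touch $T_3$.

Take a link from $x_1$ to $x_3$ with interior in $T_1\cup T_3$. Its interior is anticomplete to $R^*\cup\{x_4\}$. Together with $R$ and the edge $x_3x_4$, it forms an odd hole. This proves (c). ∎

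Say that $x$ *shields* $y$ if $B$ contains a path $x_1x_2xy$ and $x\sim\pi(y)$. Lemma 7(c) gives:

- **(Sh)** If $x$ shields $y$, then no path of $H$ of length at least two begins $x,y$ and ends in $B$. Moreover, $y$ does not shield $x$.

The second sentence follows from the first, with $x$ and $y$ exchanged, because $y,x,x_2$ is a path.

For $x\in B$ put $N_B[x]=N[x]\cap B$. Say that $y\in B$ *dominates* $x$ if $N_B[x]\subseteq N_B[y]$. If neither end of an edge of $G[B]$ dominates the other, then it is the middle edge of a four-vertex path in $B$, because $G$ has no square. Lemma 7(b), applied to this path or its reverse, gives:

- **(D)** If $x,y\in B$ are adjacent, then one dominates the other, or every vertex of $B$ is adjacent to $x$ or $y$.

## 4. Splitting the neighborhood

For $x\in B^\circ$ define
$$\kappa(x)=\min\{\pi(y): y\in B^\circ,\ y\text{ dominates }x\},$$
where the minimum refers to $<$ and $y=x$ is allowed. The *rank* of $x$ is the pair $(\kappa(x),|N_B[x]|)$. Ranks are compared lexicographically.

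**Lemma 8.** Let $\ell,s\in B^\circ$ be adjacent, with the rank of $s$ at most that of $\ell$. Suppose $s$ has a neighbor in $B\setminus N[\ell]$. Then $s$ is adjacent to, and shields, every $y\in B\setminus N[\ell]$.

*Proof.* By hypothesis, $\ell$ does not dominate $s$. If $s$ dominated $\ell$, we would have $\kappa(\ell)\le\kappa(s)$ and $|N_B[\ell]|<|N_B[s]|$, contrary to the assumption on ranks. So by (D), every vertex of $B$ is adjacent to $\ell$ or $s$. In particular $s\sim y$.

Choose $s'\in B^\circ$ dominating $s$ with $\pi(s')=\kappa(s)$, and let $w\in B$ be a non-neighbor of $s'$. Then $w\notin N[s]$, so $w\sim\ell$. Also $w\not\sim y$, since $G$ has no square. The set $N[s']$ contains the nonadjacent vertices $\ell$ and $y$, so $s'$ is adjacent to both. Hence $w\ell sy$ and $w\ell s'y$ are both paths.

Suppose $s\not\sim\pi(y)$. Lemma 7 for the first path gives $\ell\sim\pi(w)$. Then Lemma 7(a) for the path $ys'\ell w$ gives $\pi(\ell)<\pi(s')$. Thus $\kappa(\ell)\le\pi(\ell)<\kappa(s)$, a contradiction. So $s\sim\pi(y)$, and $s$ shields $y$. ∎

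Call a set $U\subseteq B$ *closed* if every $x\in U^\circ$ shields all its neighbors in $B\setminus U$. The set $B$ itself is closed.

We *split* a closed set $U$ that is not a clique as follows. Choose $\ell\in U^\circ$ of maximum rank. Then choose $a\in U\setminus N[\ell]$ with $|N_B[a]|$ maximum. Partition $U$ into
$$A=(U\cap N[a])\setminus N[\ell],\qquad S=U\cap N(a)\cap N(\ell),\qquad A'=U\setminus N[a].$$
The *children* of $U$ are $U_1=A\cup S$ and $U_2=A'\cup S$. Both are proper subsets of $U$, since $\ell\in A'$ and $a\in A$.

**Lemma 9.** The set $S$ is a clique, every vertex of $S$ is adjacent to every vertex of $A$, and $A$ is anticomplete to $A'$. Both children are closed.

*Proof.* Two nonadjacent vertices of $S$ would form a square with $a$ and $\ell$. So $S$ is a clique.

Let $y\in A\setminus\{a\}$. Then $y\sim a$, and $\ell$ is adjacent to neither. By (D) and the choice of $a$, the vertex $a$ dominates $y$. Hence $A$ is anticomplete to $A'$.

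A vertex of $S\setminus U^\circ$ is adjacent to all of $A$ by definition. By Lemma 8, a vertex of $S\cap U^\circ$ is adjacent to, and shields, every vertex of $A$.

Now let $x\in U_i^\circ$, and let $y\in B\setminus U_i$ be a neighbor of $x$. Note that $x\in U^\circ$. If $y\notin U$, then $x$ shields $y$ because $U$ is closed. Suppose $y\in U$. The case $i=1$ is impossible, since $U_1^\circ\subseteq A$ and $A$ is anticomplete to $A'$. So $i=2$, $y\in A$ and $x\in S\cap U^\circ$. Then $x$ shields $y$. ∎

Starting from $B$, split repeatedly until every remaining set is a clique. The result is a binary tree of closed sets, which we call the *split tree*. Each set in it is the union of the leaves below it.

The subtree at $U$ has at most $\max\{1,|U^\circ|\}$ leaves. Indeed, for a non-leaf $U$, the nonempty sets $A$ and $U^\circ\setminus A$ partition $U^\circ$ and contain $U_1^\circ$ and $U_2^\circ$ respectively, so the bound follows by induction. Hence the split tree has at most $\max\{1,|B|\}$ leaves.

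For a family $\mathcal U$ of closed sets, let $H_{\mathcal U}$ be obtained from $H$ by adding, for each $X\in\mathcal U$, a new vertex $v_X$ with neighborhood $X$.

**Lemma 10.** If $\mathcal U$ contains both children $U_1,U_2$ of a closed set $U$, then $v_{U_1},v_{U_2}$ is an even pair of $H_{\mathcal U}$.

*Proof.* Let $P=v_{U_1},x,\dots,z,v_{U_2}$ be a path. If $x=z$, its length is two. Otherwise, since $P$ is induced, $x\in A$, $z\in A'$ and $V(P)\cap U=\{x,z\}$. By Lemma 9, $x\not\sim z$.

Similarly, if a new vertex $v_X$ lies in $P^*$, then $V(P)\cap X$ consists of its two neighbors on $P$, and they are nonadjacent.

Delete all new vertices from $P$. The remaining components are paths $Q$ of $H$ with ends in $B$, and the length of $P$ is $\sum_Q(|Q|+2)$. It suffices to show that each $Q=q_0\cdots q_h$ with $h\ge1$ is even.

By the first two paragraphs, some closed set $X$ meets $P$ in exactly two vertices, which are nonadjacent and include $q_0$. Thus $q_0\in X^\circ$ and $q_1\notin X$. So if $q_1\in B$, then $q_0$ shields $q_1$. Symmetrically, if $q_{h-1}\in B$, then $q_h$ shields $q_{h-1}$.

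Suppose $q_1\in B$. Then (Sh) forces $h=1$. But now $q_0$ and $q_1$ shield each other, contrary to (Sh). So $q_1\in C$, and likewise $q_{h-1}\in C$. By Lemma 4, $Q$ is even. ∎

**Proof of Theorem 2.** Let $K_1,\dots,K_t$ be the leaves of the split tree, and start with $\mathcal U$ equal to the family of leaves. Process the internal nodes $U$ from the bottom up. At each one, contract $v_{U_1},v_{U_2}$, which is an even pair by Lemma 10. This replaces $U_1,U_2$ by $U$ in $\mathcal U$. After $t-1$ contractions we have $\mathcal U=\{B\}$, and $H_{\{B\}}=G$. ∎

## 5. The coloring algorithm

Find $v$ and its split tree. Recursively obtain a coloring of $H=G-v$ with colors $1,\dots,k$ and a clique of $H$ of size $k$. For the empty graph, $k=0$. Every leaf of the split tree is a clique of $H$, so it has size at most $k$.

**Case 1: some leaf $K$ has size $k$.** Give $v$ the color $k+1$, and return the clique $K\cup\{v\}$.

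**Case 2: every leaf has size less than $k$.** For each leaf $K$, give $v_K$ a color in $\{1,\dots,k\}$ that does not appear on $K$. Then perform the contractions of Theorem 2 in order, maintaining a proper $k$-coloring as follows.

If $v_{U_1}$ and $v_{U_2}$ have the same color, contract them. Otherwise let their colors be $i\ne j$. They lie in different components of the subgraph induced by colors $i$ and $j$, because a shortest path between them in that subgraph would be induced and odd. Exchange $i$ and $j$ on the component containing $v_{U_1}$ (a *Kempe change*), and then contract.

At the end we have a $k$-coloring of $G$, and we keep the clique of size $k$.

In both cases the coloring and the clique have the same size, so both are optimal.

## 6. Running time

If the Kempe changes are done naively, the algorithm runs in time $O(n+m^2)$. The following lemma speeds them up in dense graphs.

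Order the vertices of the input graph by repeatedly deleting a vertex of maximum degree in the remaining graph. Let $N^+(x)$ be the set of neighbors of $x$ that come later in this order. This order is computed once and is unrelated to the searches.

**Lemma 11.** In a square-free graph, every stable set $X$ satisfies
$$\sum_{x\in X}|N^+(x)|\le n+\sqrt2\,n^{3/2}.$$

*Proof.* Let $f(x)$ be the number of nonadjacent pairs in $N^+(x)$. A nonadjacent pair has at most one common neighbor in $X$, so $\sum_{x\in X}f(x)\le\binom n2$.

Let $e_y$ be the number of $x\in X$ with $y\in N^+(x)$. Then $\sum_y\binom{e_y}2$ counts the triples $(x,x',y)$ such that $x,x'\in X$, $x$ precedes $x'$, and $y\in N^+(x)\cap N^+(x')$.

Fix $x\in X$ and $y\in N^+(x)$, and consider the graph remaining just before $x$ is deleted. In that graph, each possible $x'$ is a neighbor of $y$ outside $N^+(x)\cup\{x\}$, and $y$ has degree at most $|N^+(x)|$. So the number of choices for $x'$ is at most the number of non-neighbors of $y$ in $N^+(x)$. Therefore
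$$\sum_y\binom{e_y}2\le\sum_{x\in X}2f(x)\le n^2.$$
It follows that $\sum_y\max\{e_y-1,0\}^2\le2n^2$. By Cauchy–Schwarz, $\sum_y e_y\le n+\sqrt{2n^3}$, as required. ∎

**Proof of Theorem 1.** Correctness was shown in Section 5. Isolated vertices can be handled in time $O(n)$, so assume $n\le2m$. Put $\mu=\min\{m,n^{3/2}\}$, so that $n=O(\mu)$.

The adjacency matrix and the lists $N^+(x)$ take time $O(n^2)$ to build. The $n$ searches take total time $O(nm)$. Now consider one level of the recursion, and let $d=|B|$. The values of $d$ over all levels sum to $m$.

*Ranks.* Compute all the sizes $|N_B[x]|$. For each $y\in B^\circ$, fix a non-neighbor $z_y\in B$. By (D), for adjacent $x,y\in B^\circ$, the vertex $y$ dominates $x$ if and only if
$$|N_B[x]|\le|N_B[y]|\quad\text{and}\quad x\not\sim z_y.$$
So domination can be tested in constant time, and all ranks are found in time $O(d^2)$.

*The split tree.* At each node $U$, store for every $x\in U$ its number of non-neighbors in $U$. Then $U^\circ$, $\ell$, $a$, $A$, $S$ and $A'$ are found in time $O(d)$. By Lemma 9, the counts for the children are obtained as follows.

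- In $U_1$, the counts on $S$ become zero, and those on $A$ drop by $|A'|$.
- In $U_2$, the counts on $S$ are unchanged, and those on $A'$ drop by $|A|$.

So the tree takes time $O(d^2+1)$. Within the same bound, list for each $x\in B$ the leaves that contain it.

*Kempe changes.* There are at most $d$ contractions. For each one, we list the edges between the two color classes involved.

- To find the edges inside $H$, scan $N^+(x)$ for every vertex $x$ of $H$ in the two classes. Each class is stable in the input graph, so this takes time $O(\mu)$ by Lemma 11.
- To find the edges at new vertices, keep for each leaf a pointer to the current member of $\mathcal U$ at or above it in the tree. Scan the leaf lists of the vertices of $B$ in the two classes, and follow the pointers. Each leaf is a clique, so it is met at most twice. This takes time $O(n)$.

Finding the component, exchanging the colors and updating the pointers then take time $O(\mu)$.

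Each level therefore costs $O(d^2+d\mu+1)$, apart from its search. Since $d\le n$ and $\sum d=m$, the total time is $O(nm+m\mu)=O(m\mu)$. ∎

## 7. Consequences

**Perfection.** Square-free Berge graphs form a hereditary class, and Section 5 shows that each has $\chi=\omega$. So Sections 2–5 prove the perfection theorem of [8] without a decomposition theorem.

**Arbitrary inputs.** No preliminary recognition is needed. Run the algorithm on any graph, abort if a step is undefined or the time bound is exceeded, and check the resulting coloring and clique. Within the time of Theorem 1, this either returns a coloring certified optimal by a clique, or correctly reports that the graph has a square or an odd hole. It is not a recognition algorithm, since it may also succeed on graphs outside the class.

**Neighborhoods.** By Lemma 7(b), $N(v)$ contains no five-vertex path. Since it also has no hole of length four or five, it is chordal. This strengthens the theorem of Parfenoff, Roussel and Rusu [12] that some vertex has a chordal neighborhood.
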